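\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\W}{H_0^1(\Omega)}
\newcommand{\E}{\mathcal E_{a,b}}
\newcommand{\R}{\mathbb R}

\title{Energy properties of critical Kirchhoff problems from a single inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Faraci, Farkas and Krist\'aly on the weak lower semicontinuity, the Palais--Smale condition and the convexity of the critical Kirchhoff energy. All three properties follow from one inequality, which says that a quadratic form with frozen coefficients is nonnegative. Neither concentration-compactness nor the Br\'ezis--Lieb lemma is needed. As an application, the same inequality gives the Palais--Smale condition for subcritical perturbations of the energy.
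\end{abstract}

\maketitle

\section{Introduction}

In Kirchhoff's model of a vibrating string \cite{K}, the tension grows with the total elongation. This leads to nonlocal wave equations of the type
\[
u_{tt}-\Big(a+b\int_\Omega|\nabla u|^2\Big)\Delta u=h(t,x,u).
\]
We are concerned with the stationary problem at critical growth,
\[
\begin{cases}
\displaystyle-\Big(a+b\int_\Omega|\nabla u|^2\Big)\Delta u=|u|^{p-2}u&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}\eqno{(\mathscr P_{a,b})}
\]
Throughout, $\Omega\subset\R^d$ is a bounded domain, $d\ge4$, $a,b>0$, and
\[
p=2^*=\frac{2d}{d-2}\in(2,4].
\]

The embedding $\W\hookrightarrow L^p(\Omega)$ is not compact, but a large enough nonlocal term compensates for this. Hebey \cite{H1,H2} used this effect on closed manifolds. On bounded domains, Faraci, Farkas and Krist\'aly \cite{FFK} gave explicit conditions on $a$ and $b$ under which the energy is weakly lower semicontinuous, satisfies the Palais--Smale condition, or is convex. They obtain the first property from the Br\'ezis--Lieb lemma \cite{BL} and the second from the concentration-compactness principle of Lions \cite{L}. Both tools reappear in the extensions to the $p$-Laplacian by Faraci and Farkas \cite{FF} and to the fractional Laplacian by Appolloni, Molica Bisci and Secchi \cite{AMS}. The shortest earlier proof of the Palais--Smale condition known to us is due to Hasani and Perera \cite[Proposition 2.2 and Theorem 2.4]{HP}. It avoids concentration-compactness by combining the equation for the weak limit with the Br\'ezis--Lieb lemma.

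Our aim is to prove the whole main theorem of \cite{FFK} without these tools. Write $\|u\|=\|\nabla u\|_2$, where $\|\cdot\|_q$ is the norm of $L^q(\Omega)$, and let
\[
\mathtt S_d=\inf_{u\in\W\setminus\{0\}}\frac{\|u\|^2}{\|u\|_p^2}>0
\]
be the Sobolev constant. The energy of $(\mathscr P_{a,b})$ is the $C^1$ functional
\[
\E(u)=\frac a2\|u\|^2+\frac b4\|u\|^4-\frac1p\|u\|_p^p,\qquad u\in\W.
\]
With the convention $0^0=1$, which covers $d=4$, the constants of \cite{FFK} are
\[
\mathtt L_d=\frac{4(d-4)^{\frac{d-4}2}}{d^{\frac{d-2}2}\,\mathtt S_d^{\frac d2}},\qquad
\mathtt{PS}_d=\frac{2(d-4)^{\frac{d-4}2}}{(d-2)^{\frac{d-2}2}\,\mathtt S_d^{\frac d2}},\qquad
\mathtt C_d=\frac{2(d-4)^{\frac{d-4}2}(d+2)^{\frac{d-2}2}}{(d-2)^{d-2}\,\mathtt S_d^{\frac d2}}.
\]

\begin{theorem}\label{main}
Let $\Omega\subset\R^d$ be a bounded domain, $d\ge4$, and let $a,b>0$.
\begin{itemize}
\item[\rm(i)] The inequality $a^{\frac{d-4}2}b\ge\mathtt L_d$ is necessary and sufficient for $\E$ to be sequentially weakly lower semicontinuous on $\W$.
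\item[\rm(ii)] If $a^{\frac{d-4}2}b>\mathtt{PS}_d$, then $\E$ satisfies the Palais--Smale condition. In fact, $\E'(u_n)\to0$ implies $u_n\to0$ in $\W$.
\item[\rm(iii)] If $a^{\frac{d-4}2}b\ge\mathtt C_d$, then $\E$ is strictly convex on $\W$.
\end{itemize}
\end{theorem}

This contains \cite[Theorem 1.1]{FFK}, where (iii) is stated with convexity only in the case of equality.

The proof rests on comparing two expressions that are quadratic in $v$, namely $(a+b\|u\|^2)\|v\|^2$ and $\int_\Omega|u|^{p-2}v^2$. For (i) we use the pair $(u_n,u_n-u)$ in place of $(u,v)$ and expand the squares. This replaces the splitting of the energy along a weakly convergent sequence. For (ii) we take $v=u$, and no compactness argument is needed at all. For (iii) we leave $v$ free.

\begin{remark}
(i) The H\"older--Sobolev estimate behind this comparison is the one used in \cite{FFK} to prove convexity. Our proof of (iii) is theirs, except that we keep a square term which they discard. The point of the present paper is that the same estimate also proves (i) and (ii).

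(ii) The other devices are classical. Bounding a convex function below by its tangent is the standard route to lower semicontinuity, see Dacorogna \cite{D}. Testing with $u$ is the usual way to exclude nontrivial solutions, see e.g.\ Huang, Liu and Wu \cite{HLW}. Dilations are the usual source of noncompact sequences, see \cite{L,W}. That the condition in Theorem \ref{main}/(i) amounts to $\E\ge0$ was noted in \cite{FF}.

(iii) The proof of necessity in \cite{FFK} starts from a minimizing sequence for $\mathtt S_d$ with a nonzero weak limit. On a bounded domain there is no such sequence: by the standard Br\'ezis--Lieb argument its limit would be an extremal function, which \cite[Proposition 1.43]{W} excludes. Our argument avoids this point and uses no information about extremal functions.
\end{remark}

The multiplicity result in \cite{FFK} needs the Palais--Smale condition for a perturbed energy, whose Palais--Smale sequences need not tend to zero. As an application, we show that our method covers this case too.

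\begin{theorem}\label{pert}
Assume that $a^{\frac{d-4}2}b>\mathtt{PS}_d$. Let $J\in C^1(\W,\R)$ be such that $J'$ maps bounded sets to relatively compact sets, and $J(u)\le M(1+\|u\|^q)$ for all $u$, with constants $M>0$ and $0<q<4$. Then $\E-J$ satisfies the Palais--Smale condition.
\end{theorem}

This includes the functional in the proof of \cite[Theorem 3.1]{FFK}. It also includes $J(u)=\int_\Omega\int_0^{u(x)}f(x,s)\,ds\,dx$ for any subcritical Carath\'eodory function $f$, a case found in \cite[Corollary 2.11]{HP}.

\section{Proof of Theorem \ref{main}}

For $a,b>0$, put
\[
\kappa(a,b)=\bigg(\frac{a^{\frac{d-4}2}b}{\mathtt{PS}_d}\bigg)^{\frac2{d-2}}.
\]
Since $\mathtt L_d=2^{\frac d2}p^{-\frac{d-2}2}\,\mathtt{PS}_d$ and $\mathtt C_d=(p-1)^{\frac{d-2}2}\,\mathtt{PS}_d$, the conditions in (i), (ii) and (iii) are equivalent, respectively, to
\[
\kappa\Big(\frac a2,\frac b4\Big)\ge\frac1p,\qquad \kappa(a,b)>1,\qquad \kappa(a,b)\ge p-1.
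\]

\begin{lemma}\label{key}
For all $a,b>0$ and $u,v\in\W$,
\begin{equation}\label{star}
\kappa(a,b)\int_\Omega|u|^{p-2}v^2\le\big(a+b\|u\|^2\big)\|v\|^2.
\end{equation}
The constant $\kappa(a,b)$ is optimal, even among pairs with $v=u$.
\end{lemma}

\begin{proof}
Let $\theta=\frac p2-1=\frac2{d-2}\in(0,1]$. The weighted arithmetic--geometric mean inequality (or inspection, if $\theta=1$) gives
\[
\inf_{s>0}\frac{a+bs}{s^\theta}=\Big(\frac a{1-\theta}\Big)^{1-\theta}\Big(\frac b\theta\Big)^\theta=\mathtt S_d^{-\frac p2}\kappa(a,b).
\]
By the inequalities of H\"older and Sobolev, $\int_\Omega|u|^{p-2}v^2\le\mathtt S_d^{-p/2}\|u\|^{2\theta}\|v\|^2$. Taking $s=\|u\|^2$ proves \eqref{star}. For optimality, write $u=\sqrt s\,w$ with $\|w\|=1$. Then
\[
\inf_{u\ne0}\frac{(a+b\|u\|^2)\|u\|^2}{\|u\|_p^p}
=\inf_{s>0}\frac{a+bs}{s^\theta}\cdot\inf_{\|w\|=1}\frac1{\|w\|_p^p}=\kappa(a,b).\qedhere
\]
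\end{proof}

We also use two textbook facts. By Rellich's theorem, a sequence converging weakly in $\W$ has a subsequence converging a.e.\ to the same limit. Moreover, for $u\in L^p(\Omega)$,
\begin{equation}\label{weak}
\text{if }\{f_n\}\text{ is bounded in }L^{\frac p{p-1}}(\Omega)\text{ and }f_n\to f\text{ a.e., then }\int_\Omega f_nu\to\int_\Omega fu.
\end{equation}
This is Vitali's convergence theorem, since $\int_A|f_nu|\le C\|u\|_{L^p(A)}$ for every measurable $A\subset\Omega$.

\begin{proof}[Proof of Theorem {\rm\ref{main}/(i)}]
\emph{Step 1: sufficiency.} Let $\kappa(\frac a2,\frac b4)\ge\frac1p$ and $u_n\rightharpoonup u$ in $\W$. We pass to a subsequence along which $\E(u_n)$ tends to its lower limit and $u_n\to u$ a.e. Inequality \eqref{star}, with coefficients $\frac a2,\frac b4$ and the pair $(u_n,u_n-u)$, gives
\[
\Big(\frac a2+\frac b4\|u_n\|^2\Big)\|u_n-u\|^2-\frac1p\int_\Omega|u_n|^{p-2}(u_n-u)^2\ge0.
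\]
Expand both squares by the rule $(x-y)^2=x^2-(2x-y)y$. The inequality becomes
\[
\E(u_n)\ge\Big(\frac a2+\frac b4\|u_n\|^2\Big)\int_\Omega\nabla(2u_n-u)\cdot\nabla u-\frac1p\int_\Omega|u_n|^{p-2}(2u_n-u)\,u.
\]
By weak convergence, the first integral tends to $\|u\|^2$ and $\liminf_n\|u_n\|\ge\|u\|$. The second integral tends to $\|u\|_p^p$, by \eqref{weak} with $f_n=|u_n|^{p-2}(2u_n-u)$. Hence $\liminf_n\E(u_n)\ge\E(u)$.

\emph{Step 2: necessity.} Let $\kappa(\frac a2,\frac b4)<\frac1p$. The optimality in Lemma \ref{key} provides $v\in\W$ with $\E(v)<0$. We may assume $0\in\Omega$. Extend $v$ by zero and set $v_n(x)=n^{\frac{d-2}2}v(nx)$. For large $n$ we have $\frac1n\Omega\subset\Omega$, so $v_n\in\W$, and
\[
\|v_n\|=\|v\|,\qquad\|v_n\|_p=\|v\|_p,\qquad\|v_n\|_2=\tfrac1n\|v\|_2.
\]
Thus $v_n\rightharpoonup0$ in $\W$, while $\E(v_n)=\E(v)<0=\E(0)$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}/(ii)}]
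Put $\delta=a\big(1-\kappa(a,b)^{-1}\big)>0$. By \eqref{star} with $v=u$,
\[
\langle\E'(u),u\rangle=\big(a+b\|u\|^2\big)\|u\|^2-\|u\|_p^p\ge\delta\|u\|^2.
\]
Therefore $\delta\|u\|\le\|\E'(u)\|_{H^{-1}}$ for all $u\in\W$, and $\E'(u_n)\to0$ forces $u_n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}/(iii)}]
Fix $u,v\in\W$ with $v\ne0$, and let $u_t=u+tv$ and $g(t)=\E(u_t)$. As $p>2$, we may differentiate twice under the integral sign: for bounded $t$, the integrands are dominated by a multiple of $(|u|+|v|)^p$. Using \eqref{star} and $\kappa(a,b)\ge p-1$, we get
\begin{align*}
g''(t)&=\big(a+b\|u_t\|^2\big)\|v\|^2-(p-1)\int_\Omega|u_t|^{p-2}v^2+2b\Big(\int_\Omega\nabla u_t\cdot\nabla v\Big)^2\\
&\ge2b\Big(\int_\Omega\nabla u\cdot\nabla v+t\|v\|^2\Big)^2.
\end{align*}
The last expression is positive for all $t$ but one. So $g'$ is strictly increasing, and $\E$ is strictly convex on every line.
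\end{proof}

\section{Application: proof of Theorem \ref{pert}}

\begin{proof}[Proof of Theorem {\rm\ref{pert}}]
Either $d>4$ and $p<4$, or $d=p=4$ and $b>\mathtt S_4^{-2}$. In both cases the Sobolev inequality gives $\E(u)\ge c\|u\|^4-C$ with $c>0$, so $\E-J$ is coercive. A Palais--Smale sequence $\{u_n\}$ for $\E-J$ is therefore bounded. Along a subsequence, $w_n=u_n-u$ tends to zero weakly and a.e.\ for some $u\in\W$, and $J'(u_n)$ converges strongly. Then $\E'(u_n)$ converges strongly too, whence $\langle\E'(u_n),w_n\rangle\to0$.

Let $\delta>0$ be as in the proof of Theorem \ref{main}/(ii). Applying \eqref{star} to the pair $(u_n,w_n)$, we find
\begin{align*}
\delta\|w_n\|^2&\le\big(a+b\|u_n\|^2\big)\|w_n\|^2-\int_\Omega|u_n|^{p-2}w_n^2\\
&=\langle\E'(u_n),w_n\rangle-\big(a+b\|u_n\|^2\big)\int_\Omega\nabla w_n\cdot\nabla u+\int_\Omega|u_n|^{p-2}w_n\,u.
\end{align*}
All three terms in the last line tend to zero, the third by \eqref{weak}. Thus $u_n\to u$ in $\W$.
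\end{proof}

\begin{remark}
The proof of Theorem \ref{main} extends to every nonempty open set $\Omega\subseteq\R^d$, including $\R^d$ itself. In Step 1, one applies Rellich's theorem locally, and the bound $\int_A|f_nu|\le C\|u\|_{L^p(A)}$ also controls the tails in \eqref{weak}. In Step 2, one chooses $v\in C_c^\infty(\Omega)$ by density. Part (ii) then refers to the norm $\|\cdot\|$, that is, to the completion of $C_c^\infty(\Omega)$ in this norm, and the proofs of (ii) and (iii) are unchanged.
\end{remark}

\end{document}
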